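\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Two-Magnon Bound States at the Zone Center of the Weakly Alternating $S=1/2$ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zone-center two-magnon spectrum of the weakly alternating Heisenberg chain is calculated analytically beyond the sine-Gordon approximation. The triplet bound state once proposed for (VO)$_2$P$_2$O$_7$ appears only when the marginal coupling favors spontaneous dimerization. In the nearest-neighbor chain it is a virtual state. Its energy is tied to that of the singlet bound state by a parameter-free relation, derived through third order in the coupling. Its neutron intensity is found in closed form through next-to-leading order. For the nearest-neighbor chain the logarithmic correction to the singlet-triplet gap ratio $\sqrt3$ is obtained through second order, including the scale of the logarithm.
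\end{abstract}

\maketitle

Magnons in gapped one-dimensional antiferromagnets can attract one another strongly enough to bind. An early candidate was (VO)$_2$P$_2$O$_7$ (VOPO), which Garrett {\it et al.}\ identified as a system of alternating chains \cite{garrett}. They observed a second zone-center mode at $1.84$ times the gap $\Delta$, suggested that it was a triplet two-magnon bound state \cite{us}, and called for a calculation of its neutron response. In this Letter we determine, for weak alternation, when that state exists, where it lies and how intense it is. The continuum theory is not integrable. We find, however, that its inelastic scattering probabilities vanish through third order in the coupling that breaks integrability. To that order the magnon scattering amplitudes are fixed by unitarity and crossing.

The chain, with a second-neighbor exchange included, is
\begin{equation}
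H=J\sum_j\{[1+(-1)^j\delta]\,\vec S_j\cdot\vec S_{j+1}+\alpha\,\vec S_j\cdot\vec S_{j+2}\}.
\end{equation}
For $\Delta\ll J$, with the spin velocity and lattice spacing set to one, its Hamiltonian density is \cite{haldane}
\begin{equation}
\tfrac12[\Pi^2+(\partial_x\phi)^2]-\mu\cos\beta\phi-2\pi\sum_{a=x,y,z}g_aJ_L^aJ_R^a .
\label{ft}
\end{equation}
Here $\beta^2=2\pi$, $\mu\propto\delta$, and $\vec J_{L,R}$ are the chiral spin currents. For isotropic exchange all $g_a$ equal $g$, which runs with the length scale $r$ as $dg/d\ln r=-g^2$. It is positive for $\alpha<\alpha_c=0.2411$ and negative for $\alpha>\alpha_c$ \cite{on}. We expand in $g$ at $r\sim1/\Delta$ and neglect powers of $\Delta/J$. For $\alpha<\alpha_c$ this is the limit $\delta\to0$. For $\alpha>\alpha_c$ it also requires $\Delta$ to be much larger than the spontaneous gap. At $g=0$ the spectrum consists of the magnon triplet and a singlet of mass $\sqrt3\Delta$ \cite{haldane}.

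The two modes of VOPO were later assigned to two inequivalent chains \cite{nmr}, but the bound-state problem has continued to attract attention. Expansions about isolated dimers describe strong and intermediate alternation \cite{series,sku}. Exact diagonalization found the zone-center triplet only for $\alpha\gtrsim(1-\delta)/3$ \cite{bkj}, and spinon confinement produces many such states deep in the spontaneously dimerized regime \cite{conf}. Schmidt {\it et al.}\ \cite{sku} stressed that at $g=0$ a breather lies exactly at $2\Delta$, which makes the triplet continuum edge sensitive to frustration. Controzzi and Mussardo \cite{cm} computed the magnon and singlet masses to first order in $g$. Takayoshi and Oshikawa \cite{to} combined this with a running coupling containing a fitted constant. To our knowledge, neither higher orders nor analytic results for the energy and weight of the second triplet have been given in this regime.

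Our derivation is field theoretical and is not a theorem about the lattice model. It uses the usual analytic properties of relativistic amplitudes. It also uses the usual behavior of a marginal perturbation, whose corrections grow at each order at most as powers of the logarithm of the energy.

Write the rapidity difference of two magnons as $\theta=iy$, so that their invariant mass is $2\Delta\cos(y/2)$. Their scattering matrix is \cite{zz}
\begin{equation}
S(y)=A(y)\,Q+B(y)+C(y)\,P ,
\end{equation}
where $P$ exchanges the spins and $Q/3$ projects on the singlet. Its eigenvalues for total spin $0,1,2$ are $S_0=3A+B+C$, $S_1=B-C$ and $S_2=B+C$. Crossing requires $B(\pi-y)=B(y)$ and $A(y)=C(\pi-y)$.

In the strip $0<{\rm Re}\,y<\pi$ the only singularities are simple poles due to stable particles, and their crossed images. A singlet gives a pole in $A$. A triplet gives poles in $B$ and $C$ with opposite residues, and the magnon itself does so at exactly $y=2\pi/3$. At $g=0$ one has $A=C=0$ and \cite{haldane,zz}
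\begin{equation}
B=\Sigma(y)=\frac{\sin y+\sqrt3/2}{\sin y-\sqrt3/2}.
\end{equation}

We first show that the scattering remains elastic to high order. If only $g_z$ is nonzero, (\ref{ft}) is again a sine-Gordon model, with a shifted $\beta$, and there is no particle production. By spin rotation the same holds on the $g_x$ and $g_y$ axes. A production amplitude that vanishes on all three axes has no term linear in the $g_a$. It is therefore $O(g^2)$, and
\begin{equation}
S(y)S(-y)=1+O(g^4).
\label{unit}
\end{equation}
Elastic solutions of crossing and unitarity that do not factorize are known from the $O(N)$ bootstrap \cite{boot}. Equation (\ref{unit}) makes such a solution a controlled approximation to the spin chain.

Next consider the threshold $y=0$. Up to a kinematic factor, the logarithmic derivative of the pair wave function at contact is $y(S_I-1)/(S_I+1)$ in the even channels $I=0,2$. In the odd triplet channel it is $y(S_1+1)/(S_1-1)$. These effective-range functions are even in $y$ and regular in $g$. At $g=0$ the first tends to $\sqrt3/2$, so no new singlet or quintet can appear at small $g$. The second is $2y\sin y/\sqrt3$ and vanishes at threshold. A small perturbation therefore gives
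\begin{equation}
S_1\simeq\Sigma(y)\,\frac{y+u}{y-u},\qquad u=O(g),
\label{thr}
\end{equation}
near $y=0$. The pole is a triplet bound state for $u>0$ and a virtual state for $u<0$. With the singlet pole at $y=\pi/3+v$, the two energies are
\begin{equation}
\Delta_T=2\Delta\cos\frac u2,\qquad
\Delta_S=2\Delta\cos\Big(\frac\pi6+\frac v2\Big).
\label{en}
\end{equation}

To first order let $S=\Sigma\,(1+a_1Q+b_1+c_1P)$. Unitarity makes $a_1,b_1,c_1$ odd, and crossing then makes them $2\pi$-periodic. By the growth condition they are rational functions of $t=\tan(y/2)$, finite at $t=\pm i$. Equation (\ref{thr}) gives $b_1\simeq-c_1\simeq u/y$ at the origin, where $a_1$ is regular. The poles of $B$ at $\pi/3$ and $2\pi/3$ do not move, so $b_1$ is regular there. The amplitude $C$ has no pole at $\pi/3$, so $c_1(\pi/3)=0$. Its magnon pole and crossed singlet pole merge at $2\pi/3$, which allows $c_1$ a simple pole there. The unique solution is
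\begin{equation}
a_1=-\frac{3u}2\,T,\qquad b_1=\frac u{\sin y},\qquad c_1=-\frac{3u}{2T},
\label{first}
\end{equation}
with $T=\tan(3y/2)$.

Higher orders are simplest in terms of $w=B/C$. The coefficient of $P$ in (\ref{unit}) shows that $w$ is odd. Since $A/B=1/w(\pi-y)$, the coefficient of $Q$ gives
\begin{equation}
w_+-w_-=-3+\frac{w_++w_-}{w(y)},\qquad w_\pm=w(y\pm\pi).
\label{rec}
\end{equation}
The two triplet poles and the singlet pole require
\begin{equation}
w(u)=w(2\pi/3)=-1,\qquad w(2\pi/3-v)=0 .
\label{cond}
\end{equation}
By (\ref{first}), $C$ has no zeros in the strip except near $\pi$. Away from that point the only singularity of $w$ is therefore a simple pole at exactly $\pi/3$. The behavior near $\pi$ is fixed by the identity $w(\pi-y)[w(y)+1]=wS_2/A$. Its right side is regular at $y=0$, where $w$ and $A$ both have simple zeros.

We expand $w=-\kappa T+w_0+w_1/\kappa+\dots$, with $\kappa\simeq2/(3u)$. Let $x=y/\pi$, and let a tilde denote a shift by $\pi$ in a periodic function, so that $\tilde T=-1/T$. At order $\kappa^0$ the right side of (\ref{rec}) is $-3-2\tilde T^2$, and
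\begin{align}
w_0&=-x\Big(\frac32+T^2\Big)+\rho,\nonumber\\
\rho&=\frac{2(1+T^2)\sin y-t}{3\sqrt3}.
\label{w0}
\end{align}
At order $1/\kappa$ it is $-5x\tilde T(1+\tilde T^2)+2\tilde T\tilde\rho+2\tilde T^3\rho$, and
\begin{align}
w_1={}&-\frac54x^2T(1+T^2)+\frac{x}{3\sqrt3}\Big(\frac{T^3}t-Tt\Big)\nonumber\\
&+\Big(\frac14-\frac2{27t^2}\Big)T^3
+\Big(\frac4{27}-\frac1{3\sqrt3\,\pi}\Big)\frac{T^2}t .
\end{align}
The terms containing $x$ solve the difference equation. The periodic terms cancel the double and triple poles at $\pi/3$ and make $w(2\pi/3)=-1$. They also give $w_1\simeq-T^3$ at $\pi$, as the identity above requires.

These solutions are unique. Two solutions at a given order differ by an odd rational function of $t$ that vanishes at $y=2\pi/3$ and has at most simple poles at $y=\pm\pi/3$ and $\pi$. Such a function is a multiple of $T$, and only redefines $\kappa$.

For $y$ of order $1/\kappa$ we now have, up to $O(\kappa^{-3})$,
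\begin{align}
-w(y)={}&\Big[\frac{3\kappa}2+\frac3{2\pi}-\frac1{2\sqrt3}\Big]y\nonumber\\
&+\Big(\frac13+\frac{\sqrt3}{2\pi}\Big)\frac y\kappa+\frac{9\kappa}8y^3,\nonumber\\
1+w\Big(\frac{2\pi}3-y\Big)={}&\Big[\frac{3\kappa}2+\frac3{2\pi}+\frac1{\sqrt3}\Big]y\nonumber\\
&+\frac{7y}{6\kappa}-\frac54y^2+\frac{9\kappa}8y^3 .
\end{align}
By (\ref{cond}) the first expression equals one at $y=u$, and the second equals one at $y=v$. Dividing by $u$ and $v$ respectively and subtracting gives
\begin{equation}
\frac1v-\frac1u=\frac{\sqrt3}2\Big(1-\frac{3u}{2\pi}\Big)+O(u^2).
\label{main}
\end{equation}
This determines $u$ through order $v^3$. In particular, at weak coupling {\it the second triplet is bound if and only if $\Delta_S<\sqrt3\Delta$}. With $\sigma=\sqrt3-\Delta_S/\Delta$, its binding energy is
\begin{equation}
2-\frac{\Delta_T}\Delta=\sigma^2+\sqrt3\,\sigma^3+\Big(4-\frac{6\sqrt3}\pi\Big)\sigma^4+O(\sigma^5).
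\end{equation}

The high-energy limit provides a check. Equation (\ref{w0}) gives $w\to i(\kappa+\theta/2\pi+\dots)$. With $\kappa=-1/(\pi g)$ this means $S\simeq1+i\pi\vec S_1\cdot\vec S_2/(g^{-1}-\theta/2)$. That is the Born amplitude for the last term of (\ref{ft}), with $g$ evaluated at $r\propto e^{-\theta/2}$. The one-loop running of $g$, which was not an input, is thus reproduced.

We next express $v$ in terms of $g$ to second order. Let $m_a$ be the three magnon masses at general $g_a$. The quantity $\Lambda=\ln(\Delta_S/\sqrt3)-\frac13\sum_a\ln m_a$ is symmetric in the $g_a$. Its quadratic part is therefore fixed by its values on the $g_z$ axis, together with its first derivative there with respect to $g_\perp=g_x=g_y$.

On the axis $\beta^2=2\pi\exp[g_z/2+O(g_z^3)]$, because reversing $g_z$ inverts $\beta^2/2\pi$. With $\eta=\beta^2/8\pi$,
\begin{equation}
\xi=\frac\eta{1-\eta}=\frac13+\frac29g_z+\frac5{54}g_z^2+\dots
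\label{xi}
\end{equation}
Two of the magnons are solitons of mass $M$. The third magnon and the singlet are the breathers $n=1,2$, of mass $2M\sin(n\pi\xi/2)$. Hence on the axis
\begin{equation}
\Lambda=\frac\pi{9\sqrt3}\Big[g_z+\Big(\frac5{12}-\frac{2\pi}{3\sqrt3}\Big)g_z^2\Big].
\label{axis}
\end{equation}

The transverse coupling adds $\lambda\cos2\beta\phi$, with the cosine conformally normalized. We define $g_\perp$ at scale $r$ by $2\pi\lambda=g_\perp r^{8\eta-2}$ to linear order. This removes the only quadratic ambiguity in the couplings that symmetry allows, namely $g_x\to g_x+{\rm const}\cdot g_yg_z$ and its permutations.

First-order mass shifts are diagonal matrix elements of the perturbation \cite{dms}. For exponential fields these are known exactly \cite{luk97,jms}. In a one-particle state the determinant formula of Ref.~\cite{jms} reduces to
\begin{equation}
\delta m^2=-4\lambda G_2\sum_{j=1,3}q_j^2\cot\frac{j\pi\xi}2 ,
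\label{shift}
\end{equation}
where $q_j=1$ for a soliton, $q_j=2\sin(jn\pi\xi/2)$ for breather $n$, and $G_k=\langle e^{ik\beta\phi}\rangle$. For integer $k$ the formula of Lukyanov and Zamolodchikov \cite{lz} becomes, with $j=2k-1$,
\begin{equation}
\frac{G_k}{G_{k-1}}={\cal M}^{2j\eta}\,
\frac{\Gamma(1-j\eta)\,\Gamma(\frac{1-j\xi}2)\,\Gamma(1+\frac{j\xi}2)}
{\Gamma(1+j\eta)\,\Gamma(\frac{1+j\xi}2)\,\Gamma(1-\frac{j\xi}2)},
\end{equation}
where ${\cal M}=M\sqrt\pi\,\Gamma(\frac{1+\xi}2)/[2\Gamma(\frac\xi2)]$.

The $j=1$ term of (\ref{shift}) rescales all masses equally. The $j=3$ term shifts $\ln m^2$ by $Kq_3^2/q_1^2$, where
\begin{align}
K={}&-\frac38\,g_\perp({\cal M}r)^{8\eta-2}\,\xi^2\tan\frac{\pi\xi}2\nonumber\\
&\times\frac{\Gamma(1-\eta)\Gamma(1-3\eta)\Gamma^2(\frac{3\xi}2)}
{\Gamma(1+\eta)\Gamma(1+3\eta)\Gamma^2(\frac{1+3\xi}2)}\nonumber\\
\simeq{}&-\frac{2\pi g_\perp}{9\sqrt3}\Big[1+\Big(\ell+\frac13+\frac{4\pi}{9\sqrt3}\Big)g_z\Big].
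\end{align}
Here $\ell=\ln(2^{5/3}e^\gamma{\cal M}r)$ and $\gamma$ is Euler's constant. Up to $O(g_z^2)$, the ratio $q_3^2/q_1^2$ is $1$ for the solitons, $4-8\pi g_z/(3\sqrt3)$ for $n=1$ and $0$ for $n=2$. Thus
\begin{equation}
\delta\Lambda=\frac{2\pi g_\perp}{9\sqrt3}\Big[1+\Big(\ell+\frac13\Big)g_z\Big].
\label{cross}
\end{equation}
The linear coefficient is twice that in (\ref{axis}), as symmetry demands.

On the isotropic line, (\ref{axis}) and (\ref{cross}) combine to
\begin{equation}
\Lambda=\frac\pi{3\sqrt3}\Big[g+\Big(\ell+\frac34-\frac{2\pi}{3\sqrt3}\Big)g^2\Big],
\end{equation}
while (\ref{en}) gives $\Lambda\simeq-v/(2\sqrt3)-v^2/6$. We choose $r$ so that $\ell=-3/4$. Then $v=-2\pi g/3+O(g^3)$, that is,
\begin{equation}
\frac{\Delta_S}\Delta=2\cos\frac{\pi(1-2g)}6+O(g^3).
\label{ratio}
\end{equation}
By (\ref{main}), $u$ and $g$ have opposite signs. The frustration needed to bind the triplet therefore tends to $\alpha_c$ as $\delta\to0$, rather than to the value $1/3$ extrapolated in Ref.~\cite{bkj}.

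For $\alpha=0$ the coupling can be fixed by approaching the isotropic point from the $XXZ$ chain, following Lukyanov \cite{luk98}. Let $\cos2\beta\phi$ have dimension $2+2p$. At small $p$ his exact amplitude becomes $2\pi\lambda=4p\,(e^{-\gamma}\sqrt{p/2\pi})^{2p}[1+O(p^2)]$, and the renormalization group trajectory is
\begin{equation}
g_\perp=\frac{4p\sqrt z}{(1+p)(1-z)},\qquad z(1-z)^{2p}=\Big(\frac{r_0}r\Big)^{4p}.
\end{equation}
His longitudinal coupling is $g_z-(g_z^2-g_\perp^2)/4$ to this order, and agrees with ours on the isotropic line. Our normalization $g_\perp\to2\pi\lambda r^{-2p}$ at large $r$ sets $r_0=e^{1/2-\gamma}\sqrt{p/2\pi}$. The limit $p\to0$ then gives $g^{-1}+\frac12\ln g=\ln(2\sqrt{2\pi}\,e^{\gamma-1/2}r)$. Setting $\ell=-3/4$ and restoring the velocity $\pi J/2$, we obtain
\begin{align}
&\frac1g+\frac12\ln g=\ln\frac{\Omega J}\Delta,\nonumber\\
&\Omega=\frac{\pi\,\Gamma(1/6)}{2^{1/6}e^{5/4}\,\Gamma(2/3)}=3.296 .
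\label{scale}
\end{align}
Equations (\ref{main}), (\ref{ratio}) and (\ref{scale}) locate both poles of the nearest-neighbor chain with no adjustable constant (Table~\ref{t1}).

Published ground-state energies allow an indirect test. On the $g_z$ axis the singular part of the energy gain per site is $E=\frac14M^2\tan(\pi\xi/2)$ \cite{lz}, and $g_\perp$ changes it by $-\lambda G_2$. By (\ref{xi}) and (\ref{shift}), $\ln(E/\Delta_S^2)$ is then a constant plus $(4\pi^2/81)\sum_ag_a^2$ to second order. Hence
\begin{equation}
E=\frac{\Delta^2}{2\sqrt3\,\pi J}\exp\Big[\frac{2\pi g}{3\sqrt3}+O(g^3)\Big],
\end{equation}
to which a regular term proportional to $\delta^2$ must be added. The 144-site data of Ref.~\cite{pap} at $\delta=1/32$ and $1/64$ give $\Delta/J=0.1525$ and $0.0923$, with total gains $2.652\times10^{-3}J$ and $9.68\times10^{-4}J$. Fixing the regular term at the first point predicts $9.6\times10^{-4}J$ at the second, within the roughly $1\%$ accuracy of the data. The same procedure with $g=0$ gives $9.1\times10^{-4}J$.

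We turn to the neutron intensity. At the zone center the neutron couples to the staggered magnetization $\vec n$. The matrix element of $n^a$ between the vacuum and magnons $b,c$ is $\epsilon^{abc}F(y)$. Since production amplitudes are $O(g^2)$, the elastic Watson equations \cite{kw}
\begin{equation}
F(y)=-S_1(y)F(-y),\qquad F(2\pi-y)=-F(y)
\end{equation}
hold through first order. The poles of $F$ are at $2\pi/3$ and $u$. Because $\vec n$ has dimension $1/2$, $F$ grows no faster than $e^{|\theta|/4}$ up to logarithms \cite{dm}. At $g=0$ these conditions select the sine-Gordon form factor \cite{kw,etd}, which up to normalization is
\begin{align}
F_0(y)&=\frac{\cos(y/2)\,f(y)}{\cos y+1/2},\\
\ln f(y)&=-\int_0^\infty\frac{ds}s\,\frac{2\cosh(s/6)}{\cosh(s/2)}\,
\frac{\sinh^2\frac{(\pi-y)s}{2\pi}}{\sinh s}.\nonumber
\end{align}
The integral gives $f'(0)/f(0)=2/\sqrt3$ and $[f(0)/f(2\pi/3)]^2=\frac12e^{-5V/\pi}$, where $V=\sum_{n\ge1}n^{-2}\sin(n\pi/3)=1.01494$.

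Now set $F=F_0(1+\psi)$. The correction is symmetric about $y=\pi$ and obeys $\psi(y)-\psi(-y)=b_1-c_1$. Its only singularity in $0\le{\rm Re}\,y\le\pi$ is the term $u/y$. Up to a constant, this fixes
\begin{equation}
\frac\psi u=\frac{\pi-y}{2\pi}\Big[\frac1{\sin y}+\frac3{2T}\Big]
+\frac1{4\sqrt3\,(\cos y+1/2)} .
\end{equation}
With $\hat\psi=\psi-u/y$, the values needed are
\begin{equation}
\frac{\hat\psi(0)}u=\frac1{6\sqrt3}-\frac1\pi,\qquad
\frac{\psi(2\pi/3)}u=\frac1{4\sqrt3}-\frac1{2\pi}.
\end{equation}

For $u\ne0$ we have $S_1(0)=-S_2(0)=1$, so $F$ and $B$ both vanish at $y=0$. Near threshold, therefore, $F=F_0(1+\hat\psi)\,y/(y-u)$ and $B=\Sigma\,y/(y-u)$, with relative errors $O(u^2)$ at $y\sim u$.

A triplet of mass $m$ contributes the zone-center intensity $|{\rm Res}\,F|^2/(m\,|{\rm Res}\,B|)$. At $y=u$ the factors $F_0(u)^2/F_0(0)^2$ and $|\Sigma(u)|$ both equal $1+4u/\sqrt3$ and cancel. At the magnon pole $|{\rm Res}\,B|=2\sqrt3\,(1+2u/\sqrt3)$. The intensities of the bound state and the magnon are thus
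\begin{align}
I_T&=\frac{2u\,f(0)^2}{9\Delta}\,[1+2\hat\psi(0)],\nonumber\\
I_1&=\frac{f(2\pi/3)^2}{6\sqrt3\,\Delta}\,\frac{1+2\psi(2\pi/3)}{1+2u/\sqrt3}.
\end{align}
Their ratio is universal:
\begin{align}
\frac{I_T}{I_1}&=Z\,u\Big[1+\Big(\frac{11}{6\sqrt3}-\frac1\pi\Big)u+O(u^2)\Big],\nonumber\\
Z&=\frac2{\sqrt3}\,e^{-5V/\pi}=0.2296 .
\label{int}
\end{align}
Since $u=2\arccos(\Delta_T/2\Delta)$, the two peak positions alone determine the intensity ratio.

In the same normalization the two-magnon continuum is $|F|^2/[\pi\omega\Delta\sinh(\theta/2)]$. For $\varepsilon=\omega-2\Delta\ll\Delta$ and either sign of $u$, its leading form is
\begin{equation}
\frac{S(\pi,\omega)}{I_1}\simeq\frac Z\pi\,\frac{\sqrt{\varepsilon/\Delta}}{\varepsilon+\varepsilon_0},
\qquad\varepsilon_0=\frac{u^2\Delta}4 .
\end{equation}
In the nearest-neighbor chain the virtual state thus appears as a maximum at $\varepsilon_0$ {\it above} $2\Delta$.

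A weak interchain exchange of the kind used in Ref.~\cite{garrett} works against binding. It adds $-\frac12W\cos k$ to the magnon energy, where $W\ll\Delta$ and the transverse wavevector $k$ is measured from the band minimum. A pair with transverse wavevectors $\pm k$ and energy $\omega<2\Delta-W$ decays along the chain at the rate $\nu(k)=[\Delta(2\Delta-W\cos k-\omega)]^{1/2}$.

The triplet pair wave function is odd along the chain, so it vanishes at contact for magnons on different chains. All $k$ therefore enter with equal amplitude. On a single chain its logarithmic derivative at contact is $-u\Delta/2$, up to corrections of order $W$. A bound state thus requires the average of $\nu(k)$ to equal $u\Delta/2$. This average is smallest at the continuum edge, so to leading order the condition for binding is
\begin{equation}
u>\frac{4\sqrt2}\pi\sqrt{\frac W\Delta}.
\end{equation}
Strong frustrating interchain couplings \cite{un} are outside this argument.

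For VOPO the fitted values $\Delta=3.12$ meV and $J=9.3$ meV \cite{garrett} give $u\approx-0.4$ at $\alpha=0$. This places a weak maximum near $6.4$ meV and no state at the observed $5.75$ meV. A bound state at that energy would need $u=+0.80$, and hence $\alpha>\alpha_c$. It would carry about $0.3$ of the magnon intensity and would be accompanied by a singlet near $4.3$ meV (Table~\ref{t2}). The two observed modes had similar intensities. These figures are estimates, because neither $g$ nor $W/\Delta$ is very small in VOPO. They support the assignment of the upper mode to a second chain \cite{nmr}.

Some questions remain. Equations (\ref{main}) and (\ref{int}) have not been tested numerically, and their next terms require the production amplitudes. Equation (\ref{ratio}) predicts $\Delta_S\approx1.92\Delta$ at $\alpha=0$ and $\Delta=0.1J$, whereas finite-size extrapolations gave $2\Delta$ \cite{bkj} and fits to correlation functions gave more than $2\Delta$ \cite{to}. A value above the continuum edge cannot be the true singlet gap, and both methods may miss so shallow a state. A calculation that separates the pole from the continuum is needed to settle this. The same calculation at $\alpha$ slightly above $\alpha_c$ would test the energy and intensity of the second triplet.

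\begin{table}[h]
\caption{Nearest-neighbor chain, from (\ref{main}), (\ref{ratio}) and (\ref{scale}) with the remainders dropped.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Delta/J$ & $g$ & $\Delta_S/\Delta$ & $u$ & $\varepsilon_0/\Delta$\\
\hline
0.01 & 0.148 & 1.87 & $-0.24$ & 0.014\\
0.1 & 0.237 & 1.92 & $-0.33$ & 0.027\\
0.335 & 0.357 & 1.98 & $-0.42$ & 0.044\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The triplet bound state for $g<0$, from (\ref{en}), (\ref{main}) and (\ref{int}) with the remainders dropped.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\Delta_S/\Delta$ & $u$ & $\Delta_T/\Delta$ & $I_T/I_1$\\
\hline
1.70 & 0.066 & 1.999 & 0.016\\
1.60 & 0.29 & 1.979 & 0.08\\
1.50 & 0.54 & 1.93 & 0.17\\
1.39 & 0.80 & 1.84 & 0.29\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
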